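# Borromean and Brunnian rays are as hard to classify as countable graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every n ≥ 1 and every countably infinite graph G we construct achiral Brunnian rays τ_G ⊂ ℝ³ with n components. The rays τ_G and τ_H are equivalent if and only if G ≅ H. This gives continuum many achiral Borromean rays and hyperplanes, and it determines the exact Borel complexity of classifying rays with any fixed finite number of components. The same construction reduces graph isomorphism to homeomorphism of contractible open 3-manifolds.

## 1. Introduction

An *n-ray* is the image of a smooth proper embedding of n disjoint copies of [0,∞) in ℝ³. Two n-rays are *equivalent* if a diffeomorphism of ℝ³ carries one to the other. An n-ray is

- *unknotted* if it is equivalent to a union of radial rays;
- *Brunnian* if it is knotted but every proper subfamily of its components is unknotted;
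- *achiral* if some orientation-reversing diffeomorphism of ℝ³ preserves it.

Brunnian 3-rays are called *Borromean rays*. We write ντ for a closed regular neighborhood of τ, and E(τ) = ℝ³ − int ντ for the exterior.

### Previous results

Debrunner and Fox [DF] constructed a Brunnian n-ray for each n ≥ 3, in the language of mildly wild n-frames. Uncountable families are known for n = 1 [McP] and n = 2 [FH, L].

The strongest result I know for Borromean rays is due to Calcut, Metcalf-Burton, Richard and Solus [CMRS]. They concatenate sequences of four tangles. Two sequences give equivalent Borromean rays exactly when their tails agree up to a shift and one of four symmetries. This yields uncountably many Borromean rays and hyperplanes, of which only countably many are achiral. The classifying relation is Borel and has countable classes.

Recall that an equivalence relation R is *Borel reducible* to S if there is a Borel map f with x R y ⇔ f(x) S f(y). Isomorphism of countable graphs is not a Borel relation, and every isomorphism relation of countable structures reduces to it [FS].

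Kulikov [K] reduced graph isomorphism to equivalence of wild knots, using knots with infinitely many wild points. Iannella and Weinstein [IW] proved that homeomorphism of noncompact 3-manifolds, with or without boundary, is Borel bireducible with graph isomorphism. The lower bound there encodes the graph in the space of ends. Neither lower bound applies to n-rays, which give only one wild point and one end. For contractible open 3-manifolds, McMillan [McM] proved that there are uncountably many.

### New results

Graphs are simple and undirected.

**Theorem A.** *Fix n ≥ 1. To each graph G with vertex set ℕ one can assign an achiral Brunnian n-ray τ_G so that the following are equivalent:*

1. *G ≅ H;*
2. *τ_G and τ_H are ambient isotopic;*
3. *the pairs (ℝ³, τ_G) and (ℝ³, τ_H) are homeomorphic;*
4. *the exteriors E(τ_G) and E(τ_H) are homeomorphic.*

*The part of τ_G in any given ball depends on only a finite part of G.*

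**Corollary B.** *Let n ≥ 1.*

1. *There are continuum many inequivalent achiral Brunnian n-rays.*
2. *Equivalence of n-rays is Borel bireducible with isomorphism of countable graphs. The reduction from graphs takes values in the achiral Brunnian n-rays.*
3. *The systems of n planes ∂ντ_G are knotted and achiral, and their proper subsystems are unknotted. They are equivalent exactly when the graphs are isomorphic.*
4. *The n-frames τ_G ∪ {∞} ⊂ S³ have exactly one wild point, and their proper subframes are tame. They are topologically equivalent exactly when the graphs are isomorphic.*

For n = 3, this replaces the countable achiral family of [CMRS] by one of size continuum, and the tail relation by a relation of the greatest possible complexity. In particular, no Borel criterion, such as a comparison of tails, can decide equivalence of all Borromean rays. Our family is different from that of [CMRS], and we do not use their classification.

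**Theorem C.** *For n = 1, let M_G be the double of E(τ_G) along its boundary plane. Then M_G is a contractible open 3-manifold, and M_G is homeomorphic to M_H if and only if G ≅ H. Thus the upper bound of [IW] is already attained by contractible manifolds.*

### Method and tools

Each vertex of a graph contributes an infinite chain of slip stitches. The idea of such a chain goes back to Fox and Artin [FA] and Fox [F]. Any finite initial part of a chain can be unravelled, so the radius at which it starts is irrelevant. This makes the construction independent of the enumeration of the vertices.

To recover the graph, we insert torus knot exteriors for its vertices and edges by the standard satellite construction. We locate them again through nonunique roots in the fundamental groups at infinity.

We use standard 3-manifold topology, Bass–Serre theory [S], and the following results.

- **Freiheitssatz** [MKS, §4.4]. In a one-relator group with cyclically reduced relator, a set of generators that omits a generator occurring in the relator freely generates a free subgroup.
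- **Aschenbrenner–Friedl** [AF]. For all but finitely many primes ℓ, the fundamental group of a compact 3-manifold has a finite-index subgroup that is residually a finite ℓ-group.
- **Iannella–Weinstein** [IW]. Homeomorphism of noncompact 3-manifolds with boundary is Borel reducible to graph isomorphism. This is needed only for the upper bound in Corollary B(2).

## 2. Slip tangles

Tangles lie in D × I, where D is a disc. Their endpoints lie in rows along a fixed diameter, and this diameter times I is the *diagram plane*. We write ST for S stacked **below** T, and S ⊗ T for S placed to the left of T.

The trivial s-strand braid is 1_s. The cup ∪ has two top endpoints, and the cap ∩ has two bottom endpoints. An equation S = T means that a diffeomorphism of D × I, equal to the identity near the boundary, carries S to T.

For d ≥ 1, let w_d be the following pure braid on strands 0, …, d. Strands 0, …, d−1 are straight and have meridians y_0, …, y_{d−1}. Strand d travels around them along the iterated commutator [y_0,[y_1,[…,y_{d−1}]]], which means y_0 when d = 1. The braid w_d is nontrivial, and deleting any one strand makes it trivial.

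Fix n ≥ 1. For a finite linearly ordered set F, let [F] be a row consisting of n *main points* followed by one *pair* of points for each element of F, in order.

For F ⊂ F′, let C_{F,F′} be the planar tangle from [F] to [F′] that joins corresponding points and has a cup at each pair in F′ − F. Thus
$$C_{F,F'}C_{F',F''}=C_{F,F''}.$$

Let c be an ordered set with one or two elements. A tangle X from [c] to [c] is a *slip tangle* if
$$C_{b,c}X=C_{b,c}\qquad\text{for every } b\subsetneq c .$$

### The hook

For |c| = 1, put w = w_n and
$$A=(\cup\otimes1_{n+2})\,(1_1\otimes w\otimes1_2)\,(1_{n+1}\otimes\cap\otimes1_1)\,(1_1\otimes w^{-1})\,\rho . \tag{1}$$
Here ρ is the braid that carries the first two points, as a flat band, in front of the other n points to the right end of the row.

In words, a new pair is born on the left, and its right strand is braided with the main strands. The last main strand is then joined to the left strand of the old pair, and the right strand of the old pair takes its place. Finally the braid is undone and the new pair moves to the right.

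### The marker tangles

Let |c| = d ∈ {1,2}, and let p be an odd prime. In w_d, close up the last strand on the right to get a circle η. Thicken each of the d straight strands to a solid cylinder containing a pair of vertical strands. The circle η is unknotted. If any one cylinder is ignored, η bounds a disc missing the remaining cylinder, if there is one.

Remove a tubular neighborhood of η. Glue in the exterior Y of the (2,p) torus knot, matching the meridian and preferred longitude of the knot with the preferred longitude and meridian of η, respectively. Since η is unknotted, the result is again a ball. Identify it with D × I relative to the boundary, and add n vertical main strands on the left.

This gives a tangle M_{d,p} from [c] to [c]. The submanifold Y of its exterior is its *marker*.

**Lemma 2.1.** *A and M_{d,p} are slip tangles. For b ⊊ c, the marker in C_{b,c}M_{d,p} lies in a ball disjoint from the tangle.*

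*Proof.* In (1_n ⊗ ∪)A, the right-hand cup slides up and cancels the cap in a zigzag. Then w cancels w⁻¹. What remains is (∪ ⊗ 1_n)ρ = 1_n ⊗ ∪.

For M_{d,p}, consider the picture before η is replaced. At least one pair is closed off by a cup, and this pair can be retracted upward inside its cylinder. Hence η bounds a disc disjoint from the tangle. Replacing η by Y exchanges a ball neighborhood of that disc for another ball, which contains Y. The tangle is unchanged. ∎

### Acting on selected pairs

For c ⊂ F, let R(c,F) be the braid that moves the pairs in c to the positions next to the main points. They move as flat bands, in front of the other pairs, and keep their order. For a slip tangle X on [c], put
$$X^+(c,F)=R(c,F)\,(X\otimes1_{2|F-c|})\,R(c,F)^{-1}.$$
Let X⁻(c,F) be the reflection of X⁺(c,F) in the diagram plane.

**Lemma 2.2.** *If F ⊂ F′ and c ⊂ F′, then*
$$C_{F,F'}\,X^\pm(c,F')=\begin{cases}X^\pm(c,F)\,C_{F,F'}&\text{if }c\subset F,\\ C_{F,F'}&\text{otherwise.}\end{cases}$$
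*If X = M_{d,p}, the marker is carried to the marker in the first case. In the second case it lies in a ball disjoint from the tangle.*

*Proof.* Put b = c ∩ F. Sliding cups along the flat bands gives
$$C_{F,F'}R(c,F')=R(b,F)(C_{b,c}\otimes C'),$$
where C′ is the planar cup tangle from the pairs of F − c to those of F′ − c.

If b = c, then X ⊗ 1 slides past 1 ⊗ C′. Otherwise C_{b,c} absorbs X. In both cases, using the displayed identity once more gives the result for X⁺. The claims about markers follow from these moves and Lemma 2.1. Since C_{F,F′} is planar, reflection gives the result for X⁻. ∎

## 3. The rays

A *decorated graph* Γ is a graph on a countably infinite vertex set Q, together with a linear order on Q and a sign function ε: Q → {+,−}.

A *cell* is a vertex or an edge, regarded as a subset of Q with one or two elements. Order the cells lexicographically. Give each cell the sign of its least element.

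Fix distinct primes p(d,k) ≥ 5, for d ∈ {1,2} and k ≥ 1. For finite F ⊂ Q, define
$$\mathbf M_k(F)=\prod_{\text{cells }c\subset F}M_{|c|,\,p(|c|,k)}^{\varepsilon(c)}(c,F),\qquad \mathbf A(F)=\prod_{q\in F}A^{\varepsilon(q)}(\{q\},F),$$
with the products taken in increasing order. Put
$$B_k(F)=\mathbf M_k(F)\,\mathbf A(F).$$
In particular B_k(∅) = 1_n. Applying Lemma 2.2 factor by factor gives
$$C_{F,F'}B_k(F')=B_k(F)C_{F,F'}. \tag{2}$$
The same identity holds for **M**_k and **A** separately.

Choose an exhaustion ∅ = Q_1 ⊂ Q_2 ⊂ ⋯ of Q by finite sets, with repetitions allowed. Identify D with a hemisphere of S², with the fixed diameter on a great circle. Place the tangle
$$T_k=B_k(Q_k)\,C_{Q_k,Q_{k+1}}$$
in the shell k ≤ |x| ≤ k+1. Let τ(Γ) be the union of these tangles. For a cell c ⊂ Q_k, let Y_{c,k} be its marker in T_k.

For F ⊂ Q_j and m > j, equation (2) gives
$$C_{F,Q_j}T_j\cdots T_{m-1}=B_j(F)\cdots B_{m-1}(F)\,C_{F,Q_m}. \tag{3}$$
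Under (3), the markers Y_{c,k} with c ⊂ F become the markers on the right-hand side. Each of the other markers lies in a ball disjoint from the tangle.

**Proposition 3.1.** *τ(Γ) is an n-ray. Its ambient isotopy class depends only on the isomorphism class of the decorated graph Γ. Reversing all signs gives its mirror image.*

*Proof.* By (3) with j = 1, the part of τ(Γ) in |x| ≤ m is the tangle C_{∅,Q_m}. It consists of n arcs starting on the unit sphere, and one arc joining the two points of each top pair.

Each top pair is already joined inside T_{m−1}, by a new cup or by the cup of a hook. So every point of τ(Γ) with |x| ≤ m−1 lies on one of the n arcs. Hence τ(Γ) is a union of n proper rays.

By (3) with F = Q_j, the tangle T_j ⋯ T_{m−1} depends only on j, m, Q_j and Q_m. Suppose two exhaustions agree at infinitely many indices. Then diffeomorphisms supported in consecutive shells fit together to give an orientation-preserving equivalence of the two n-rays.

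Now let (Q_k) and (Q′_k) be arbitrary exhaustions. Choose 1 < k_1 < k_2 < ⋯ with
$$Q_{k_1}\subset Q'_{k_2}\subset Q_{k_3}\subset Q'_{k_4}\subset\cdots.$$
There is a third exhaustion taking these values at these indices. It agrees with each of the first two infinitely often.

Every orientation-preserving diffeomorphism of ℝ³ is isotopic to the identity, so the isotopy class is independent of the exhaustion. An isomorphism of decorated graphs transports an exhaustion to one that gives the same tangles. The last assertion is immediate from the definition of X⁻. ∎

**Proposition 3.2.** *Deleting any component of τ(Γ) leaves an unknotted (n−1)-ray.*

*Proof.* For i < n, the i-th component runs monotonically through the i-th main points. These n−1 components form a trivial braid in every factor. So deleting the n-th component leaves an unknotted (n−1)-ray.

Now delete the i-th component, where i < n. We keep the same symbols for the resulting tangles. Lemma 2.2 and equation (2) remain true.

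The braid w becomes trivial, so (1) becomes A = Z C_{∅,c}, with Z = 1_{n−2} ⊗ ∩ ⊗ 1_1. Consequently A^±({q},F) = Z_q C_{F−q,F} for some tangle Z_q. Taking q to be the least element of F and applying Lemma 2.2, we get
$$\mathbf A(F)=Z_q\,\mathbf A(F-q)\,C_{F-q,F}.$$
By induction, **A**(F) = Z_F C_{∅,F} for some tangle Z_F from [F] to [∅].

By (2),
$$C_{\emptyset,F}Z_FC_{\emptyset,F}=C_{\emptyset,F}\mathbf A(F)=C_{\emptyset,F}.$$
Erasing the top cups gives C_{∅,F}Z_F = 1_{n−1}.

We now have T_k = **M**_k(Q_k) Z_{Q_k} C_{∅,Q_{k+1}}. Regroup the infinite product into the factors
$$C_{\emptyset,Q_k}\mathbf M_k(Q_k)Z_{Q_k}=C_{\emptyset,Q_k}Z_{Q_k}=1_{n-1}.$$
The rewriting of the T_k takes place in a locally finite family of shells with disjoint interiors. So does the straightening of the regrouped factors. Each step therefore defines a diffeomorphism of ℝ³, and their composite unknots the remaining rays. ∎

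## 4. Roots in groups

Let p be a prime. Call an element a of a group *p-singular* if a^p = b^p for some b ≠ a. Call a subgroup P *p-closed* if a^p ∈ P implies a ∈ P. If a group has no p-singular elements, its trivial subgroup is p-closed.

**Lemma 4.1.** *Let p ≥ 5. Let a group π act on a tree without inversions, with edge stabilizers free abelian of rank at most 2. If a is p-singular, then a fixes a vertex v for which one of the following holds:*

- *a is p-singular in the stabilizer π_v;*
- *for some edge e at v, the subgroup π_e is not p-closed in π_v.*

*Proof.* Let a^p = b^p with b ≠ a.

Suppose a is hyperbolic. Then b is hyperbolic with the same axis and the same translation. So g = ba⁻¹ lies in the pointwise stabilizer P of the axis, which is free abelian of rank at most 2. Let θ be the automorphism of P given by conjugation by a. In additive notation, the equation (ga)^p = a^p says
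$$(1+\theta+\dots+\theta^{p-1})g=0.$$
The polynomial 1 + t + ⋯ + t^{p−1} is irreducible of degree greater than 2, so it is coprime to the characteristic polynomial of θ. Hence g is trivial, a contradiction.

Thus a and b are both elliptic. If their fixed subtrees meet, the first alternative holds. Otherwise a^p fixes the shortest path between these subtrees. Let v be the endpoint of this path fixed by a, and let e be the first edge. Then a ∉ π_e but a^p ∈ π_e. ∎

**Lemma 4.2.** *Let K_r = ⟨x, y | x^r = y²⟩ be the group of the (2,r) torus knot, where r is an odd prime. The element x is r-singular. For primes p ≥ 5 with p ≠ r, the group K_r has no p-singular elements and its peripheral subgroup is p-closed.*

*Proof.* The distinct elements x and yxy⁻¹ have the same r-th power.

The center of K_r is infinite cyclic, with quotient ℤ/r ∗ ℤ/2. By Lemma 4.1, this quotient has no p-singular elements. Since the center is torsion-free, neither does K_r.

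The peripheral subgroup is the preimage of the cyclic group generated by the image μ of a meridian. This image has syllable length 2, and hence translation length 2 on the Bass–Serre tree. If g^p = μ^s in the quotient, comparing translation lengths shows that p divides 2s, and hence s. Uniqueness of p-th roots then gives g = μ^{s/p}. ∎

**Lemma 4.3.** *Let N be a compact connected 3-manifold, and let S ⊂ ∂N be a compact connected surface. For all sufficiently large primes p, the group π₁N has no p-singular elements, and the image P of π₁S is p-closed.*

*Proof.* The double of N along S is a compact 3-manifold with fundamental group π = π₁N ∗_P π₁N. By [AF], π has a normal subgroup π₀ of finite index that is residually a finite ℓ-group, for some prime ℓ.

Suppose p does not divide ℓ·[π:π₀]. A normal subgroup of ℓ-power index in π₀ has finitely many conjugates in π, and their intersection again has ℓ-power index in π₀. So finite quotients of order prime to p separate the elements of π. The p-th power map is injective on each such quotient, and hence on π. This proves the first assertion.

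Now let a ∈ π₁N with a^p ∈ P. Then a and its copy in the second factor have the same p-th power. They are therefore equal, so a ∈ P. ∎

## 5. Fundamental groups of the blocks

**Lemma 5.1.** *The top and bottom punctured discs are π₁-injective in the exterior of A in D × I.*

*Proof.* Let v be w or w⁻¹. Let v_* be its Artin automorphism of the free group on y_0, …, y_n. We claim that y_l occurs in the reduced word v_*(y_i) whenever l ≠ i.

Suppose it does not. Then setting y_l = 1 leaves this word unchanged. That substitution corresponds to deleting strand l, which makes v trivial. So v_*(y_i) = y_i. The longitude of strand i therefore commutes with y_i, and so is a power of y_i.

Hence strand i traces a trivial loop in the complement of the other strands, which form a trivial braid. The kernel of the map that forgets a strand of a pure braid is the fundamental group of the punctured disc. So v is trivial, a contradiction. This proves the claim.

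Read (1) upward. The bottom group is free on y_1, …, y_n, a, b, where a and b are the meridians of the old pair. The cup adds a generator y_0, and the cap adds one relation. The group of the exterior is
$$\langle y_0,\dots,y_n,a,b\mid w_*(y_n)\,a\rangle .$$
The relator is cyclically reduced and contains y_0. By the Freiheitssatz, the bottom group injects.

Now read (1) downward, with new names for the generators. The top surface is parallel to the level surface just above the cap, whose group is free on a′, y_0, …, y_{n−1}, b. The cap adds a generator y_n, and the cup adds the relator a′·w_*⁻¹(y_0). This relator contains y_n, so the top group also injects. ∎

From now on, exteriors of tangles are taken in spherical shells.

**Proposition 5.2.** *Let F ⊂ Q be finite with |F| ≥ 2. There is a number p₀(F) with the following property. For any j < m and any finite F′ ⊃ F, let X be the exterior of B_j(F) ⋯ B_{m−1}(F) C_{F,F′}. Then:*

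1. *the bottom surface and all markers are π₁-injective in X;*
2. *for each prime p ≥ p₀(F), every p-singular element of π₁X is conjugate into the group of a marker that is a (2,p) torus knot exterior.*

*Proof.* Let P_F be the exterior of B_k(F) with the interiors of its markers removed. Removing a marker leaves the same manifold as removing a neighborhood of the circle η that it replaced. So P_F, together with its top and bottom surfaces, **does not depend on k**.

Let Σ be the sphere with n + 2|F| holes. Braid exteriors are products, so P_F is a stack of pieces of two kinds, glued along copies of Σ.

*Hook pieces.* Up to reflection, these are exteriors of A ⊗ 1_s, where s = 2|F| − 2 ≥ 2. Removing one vertical strand turns the shell into a disc times an interval. Each of the other s − 1 vertical strands adds a free factor ℤ to the group of the piece and to both end groups. By Lemma 5.1, both ends are π₁-injective.

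*Marker pieces.* These are copies of Σ × I with a neighborhood of η removed. Both ends are π₁-injective, since they are so in Σ × I.

The circle η represents either the loop around one pair or the commutator of the loops around two pairs. So it has infinite order in π₁Σ. A compressing disc for the torus around η would therefore have meridional boundary. This would give a sphere in ℝ³ meeting η transversely once, which is impossible. By the loop theorem, the torus is π₁-injective.

It follows that all the level surfaces between pieces, and all the tori around the circles η, are π₁-injective in any stack of copies of P_F.

Let Δ be the fundamental group of the stack of m − j copies. Then π₁X is the fundamental group of a star-shaped graph of groups. The central vertex group is Δ. The marker groups are attached along their peripheral subgroups ℤ². A free group, coming from the cups of C_{F,F′}, is attached along the trivial group. This proves (1).

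Glue the top of P_F to its bottom to get a compact 3-manifold N_F. The stack is a π₁-injective part of an infinite cyclic cover of N_F, so Δ embeds in π₁N_F. Its torus subgroups map onto conjugates of boundary subgroups of π₁N_F.

Apply Lemma 4.3 to the finitely many tori of N_F around the circles η. We get p₀(F) ≥ 5, independent of j, m and F′, such that for p ≥ p₀(F) the group Δ has no p-singular elements and its torus subgroups are p-closed.

For such p, neither alternative of Lemma 4.1 can hold at the central vertex or at the free vertex. By Lemma 4.2, neither can hold at a marker group K_r with r ≠ p. This proves (2). ∎

## 6. Recovering the graph

Call a 3-manifold *spatial* if each of its compact subsets embeds in S³.

**Lemma 6.1.** *Let Y be the exterior of a nontrivial knot, embedded with bicollared boundary in the interior of a connected spatial 3-manifold W. Then π₁Y → π₁W is either injective or trivial.*

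*Proof.* If ∂Y is π₁-injective in W − int Y, then the map is injective by van Kampen's theorem. Otherwise the loop theorem gives a compressing disc outside Y. A regular neighborhood of the union of Y and this disc has boundary a sphere. It embeds in S³ with bicollared boundary, so it is simply connected. ∎

We isolate the properties needed to recover a graph, since we will use them twice.

**Definition.** A *marked end* for a countably infinite graph consists of the following data, indexed by all sufficiently large j and k:

- a decreasing sequence of connected 3-manifolds U_j;
- an exhaustion of the vertex set by finite sets Q_j;
- for each cell c ⊂ Q_k, a submanifold Y_{c,k} ⊂ int U_k homeomorphic to the exterior of the (2, p(|c|,k)) torus knot.

These must satisfy three conditions.

**(P1)** For each F ⊂ Q_j with |Q_j − F| ≤ 1, there is an embedding of U_j in a connected spatial 3-manifold W_{F,j} with the following property. For k ≥ j and c ⊂ Q_k, the map π₁Y_{c,k} → π₁W_{F,j} is injective if c ⊂ F, and trivial otherwise.

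**(P2)** If q is an endpoint of an edge e ⊂ Q_k, then the image of π₁Y_{e,k} in π₁U_k lies in the normal closure of the image of π₁Y_{q,k}.

**(P3)** Given j, the following holds for all sufficiently large k and for d = 1, 2. Every p(d,k)-singular element of π₁U_j is conjugate into the image of π₁Y_{c,k} for some cell c ⊂ Q_j with |c| = d.

**Proposition 6.2.** *Let U_j = E(τ(Γ)) ∩ {|x| ≥ j}, where ντ(Γ) is thin and is a product near the spheres of integer radius. For j with |Q_j| ≥ 3, these manifolds and the markers Y_{c,k} form a marked end for the graph underlying Γ. The same is true of the complements {|x| ≥ j} − τ(Γ).*

*Proof.* Complements deformation retract to exteriors, so the following argument applies to both.

(P1). Let W_{F,j} be the exterior of C_{F,Q_j}T_jT_{j+1}⋯ in {|x| ≥ j−1}. It lies in ℝ³, so it is spatial.

If c ⊄ F, then by (3) the marker Y_{c,k} lies in a ball in W_{F,j}. Suppose c ⊂ F. Since |F| ≥ 2, equation (3) and Proposition 5.2(1) show that Y_{c,k} is π₁-injective in W_{F,j} ∩ {|x| ≤ m} for every m > k. Hence it is π₁-injective in W_{F,j}.

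(P2). In **M**_k(Q_k), the pair q runs from bottom to top inside a tube that misses all markers and all other strands. Let u be a meridian of this tube. It is parallel to the preferred longitude of the circle η for the cell {q}. So it is freely homotopic to a meridian of Y_{q,k}.

Attach the exterior of C_{Q_k−q,Q_k} below U_k. This amounts to attaching a 2-handle along u, so it kills exactly the normal closure of u. By (3), it kills the image of π₁Y_{e,k}.

(P3). A relation a^p = b^p with a ≠ b in π₁U_j already holds in π₁(U_j ∩ {|x| ≤ m}) for some m. By (3) with F = Q_j, Proposition 5.2(2) applies to this manifold once p = p(d,k) ≥ p₀(Q_j). This inequality holds for all large k. The prime p(d,k) determines d and k, so the marker obtained is Y_{c,k} for some c ⊂ Q_j with |c| = d. ∎

**Proposition 6.3.** *Suppose two marked ends (U_j) and (U′_j) lie in the same 3-manifold, and each term of either sequence contains a term of the other. Then their graphs are isomorphic.*

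*Proof.* A *test* is an embedding of some U_j or U′_j in a connected spatial 3-manifold W. Given a test and a cell of either graph, the k-th marker of that cell lies in the domain of the test for all large k.

Fix a nonprincipal ultrafilter on the positive integers. "Most k" will mean all k in some member of it. Say that a cell *survives* a test if its k-th marker is π₁-injective in W for most k.

By (P1), a cell c of the first graph survives W_{F,j} exactly when c ⊂ F. We claim that, for cells b and c of the same graph,
$$b\subset c\iff b\text{ survives every test that }c\text{ survives}. \tag{4}$$
The forward implication follows from (P2) and Lemma 6.1. For the converse, suppose q ∈ b − c. For large j, the cell c survives W_{Q_j−q,j} and b does not.

Now fix a cell c of the first graph, and put d = |c|. Choose j with c ⊂ Q_j. By (P1), Y_{c,k} is π₁-injective in U_j for all k ≥ j.

Let i be any index with U′_i ⊂ U_j. For large k, the marker Y_{c,k} lies in U′_i and is π₁-injective there. By Lemma 4.2, it contains a loop that is nontrivial and p(d,k)-singular in π₁U′_i. By (P3), this loop is freely homotopic in U′_i to a loop in Y′_{c′,k}, for some cell c′ ⊂ Q′_i of size d. There are finitely many such cells, so a single one, c′_i, works for most k.

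By Lemma 6.1, any one nontrivial loop in a marker detects whether that marker is π₁-injective in a test. Hence c and c′_i survive the same tests, among the tests whose domains contain U′_i.

Let l > i. Then c′_i and c′_l survive the same tests W′_{F,i}. Taking F = Q′_i shows that c′_l ⊂ Q′_i. Taking F = Q′_i − q for each q ∈ Q′_i then shows that c′_l = c′_i.

So c′_i is a cell φ(c) that does not depend on i. The domain of every test contains some U′_i. Therefore c and φ(c) survive exactly the same tests.

By (4), a cell is determined within its graph by the tests it survives. So the same construction, with the two ends interchanged, gives an inverse of φ. The bijection φ preserves the size of cells, and by (4) it preserves incidence. It is thus a graph isomorphism. ∎

## 7. Proofs of Theorem A and Corollary B

**Proof of Theorem A.** Given G, form G⁺ by attaching a new pendant vertex to every vertex of G. Its vertex set is V = ℕ × {0,1}.

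Distinct vertices of G⁺ have distinct sets of neighbors. Also G⁺ determines G up to isomorphism: delete all vertices of degree one, except that in a component consisting of a single edge, delete just one of the two.

Fix a partition of ℚ into dense subsets indexed by V × {+,−}. By the usual back-and-forth argument, every permutation of the index set is induced by an order automorphism of ℚ.

Define a decorated graph Γ_G on (ℚ,<) as follows. A rational in the part indexed by (v,s) has *color* v and sign s. Two rationals are adjacent when their colors are adjacent in G⁺. Then:

- (a) if G ≅ H, then Γ_G ≅ Γ_H as decorated graphs;
- (b) Γ_G is isomorphic to the decorated graph obtained by reversing all its signs;
- (c) the graph underlying Γ_G determines G, since identifying vertices with the same neighbors gives G⁺.

Fix one exhaustion of ℚ, and put τ_G = τ(Γ_G). Each tangle T_k depends on only a finite part of G.

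By (a) and Proposition 3.1, condition (1) implies (2). Condition (2) implies (3), and it implies (4) by uniqueness of regular neighborhoods.

A homeomorphism as in (3) or (4) preserves compact sets. It therefore interleaves the two marked ends of Proposition 6.2, taken in the complements for (3) and in the exteriors for (4). Proposition 6.3 and (c) then give G ≅ H.

By (b) and Proposition 3.1, τ_G is achiral. By Proposition 3.2, its proper subfamilies are unknotted.

It remains to show that τ_G is knotted. Suppose (ℝ³, τ_G) were homeomorphic to a radial pair, even just near infinity. Then U_j = {|x| ≥ j} − τ_G would contain a set with free fundamental group that contains U_k for all large k. By (P1), some torus knot group would embed in that free group. This is impossible. So τ_G is Brunnian. ∎

**Proof of Corollary B.** (1) There are continuum many isomorphism classes of graphs on ℕ.

(2) Smooth and piecewise linear n-rays have the same classification. As a parameter space we use proper polygonal n-rays with rational vertices. Their vertex sequences form a Borel subset of (ℚ³)^{n×ℕ}. Fix polygonal models for the countably many possible tangles T_k. Then G ↦ τ_G is a Borel map, and it is a reduction by Theorem A.

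For the upper bound, note that two n-rays are equivalent if and only if their exteriors are homeomorphic. One direction is uniqueness of regular neighborhoods. For the other, take the homeomorphism of exteriors to be piecewise linear, by Moise's theorem. Each component of (ντ, τ) is a copy of (ℝ² × [0,∞), {0} × [1,∞)). After an isotopy matching the origins of the boundary planes, the homeomorphism extends over these components as a product.

A triangulated exterior can be chosen in a Borel way. The intersection of τ with each cube of the integer grid is a finite rational graph, and it is a Borel function of τ. Cut each cube into convex cells by finitely many rational planes, so that this graph lies in the 1-skeleton. Use the first suitable choice in a fixed enumeration. Superimpose the subdivisions of common faces and edges, and triangulate by coning from barycenters. Then remove the open second derived neighborhood of τ. The theorem of [IW] now gives a Borel reduction to graph isomorphism.

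(3) The following facts are proved in [CMRS, §8.2]. If τ is a knotted n-ray, then ∂ντ is knotted. For knotted τ and τ′, there is a diffeomorphism (ℝ³, ∂ντ) → (ℝ³, ∂ντ′) if and only if there is a diffeomorphism (ℝ³, τ) → (ℝ³, τ′) with the same effect on orientation. Unknotted rays give unknotted planes, so (3) follows from Theorem A.

(4) The last paragraph of the proof of Theorem A shows that ∞ is a wild point. It is clearly the only one, so any equivalence between two of these frames fixes it. Now apply condition (3) of Theorem A and Proposition 3.2. ∎

## 8. Proof of Theorem C

Let n = 1 and E = E(τ_G). The half-space ντ_G deformation retracts to its boundary plane, so E is a deformation retract of ℝ³. Thus M_G is a union of two contractible manifolds along a plane, and is contractible. If G ≅ H, then M_G ≅ M_H by Theorem A.

For the converse, we build a marked end in M_G for the disjoint union Γ_G ⊔ Γ_G.

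Let U_j ⊂ E be as in Proposition 6.2. The set U_j ∩ ∂E consists of finitely many compact annuli and one half-open annulus Λ_j. The boundary circle μ of Λ_j is a boundary curve of the bottom surface of U_j. By (3) and Proposition 5.2(1), μ has infinite order in π₁U_j.

Let Û_j ⊂ M_G be the union of the two copies of U_j, with the compact annuli deleted. The sets Û_j form a decreasing, cofinal sequence of connected neighborhoods of infinity, and
$$\pi_1\hat U_j=\pi_1U_j*_{\langle\mu\rangle}\pi_1U_j .$$
Use the exhaustion Q_j ⊔ Q_j and both copies of every marker. Condition (P2) is inherited from U_k.

*Condition (P1).* A subset of Q_j ⊔ Q_j that omits at most one vertex has the form F ⊔ F′ with |F|, |F′| ≥ 2. Embed Û_j in
$$\hat W=W_{F,j}\cup_{\Lambda_j}W_{F',j}.$$

In each half, μ is a meridian of the unbounded strand. That strand starts on the bottom sphere, because prefixing further cups turns the whole tangle into a single ray. So μ is freely homotopic to a boundary curve of the bottom surface, and it has infinite order by (3) and Proposition 5.2(1). Hence both halves are π₁-injective in Ŵ, and the markers behave as required.

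We check that Ŵ is spatial. A compact subset meets Λ_j inside a compact subannulus Λ. This annulus is the side of a solid cylinder Z ⊂ ντ_G. Each half of Ŵ lies in a copy of the ball S³ − int Z and meets the boundary of that ball in Λ. So the compact subset embeds in the double of this ball, which is S³.

*Condition (P3).* The group π₁Û_j is the direct limit of the groups π₁X_m ∗_{⟨μ⟩} π₁X_m, where X_m = U_j ∩ {|x| ≤ m}. Take two copies of the graph of groups in the proof of Proposition 5.2, with F = Q_j, and join their central vertices by an edge with group ⟨μ⟩. This gives a graph of groups for π₁X_m ∗_{⟨μ⟩} π₁X_m.

Apply Lemma 4.3 to an annulus around μ in ∂N_F. For all large p, independently of m, the subgroup ⟨μ⟩ is p-closed in the central vertex groups. As in Proposition 5.2, Lemmas 4.1 and 4.2 now show that every p-singular element is conjugate into a (2,p) marker. Passing to the limit, as in Proposition 6.2, proves (P3).

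By Proposition 6.3, a homeomorphism M_G ≅ M_H gives an isomorphism of underlying graphs Γ_G ⊔ Γ_G ≅ Γ_H ⊔ Γ_H. Counting the components of each isomorphism type shows that the graphs underlying Γ_G and Γ_H are isomorphic. Hence G ≅ H by (c).

Finally, G ↦ M_G is Borel, since M_G is the double of the triangulated exterior constructed in §7. ∎
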